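# Products of Positive Elements and Multiplicative Commutators in von Neumann Factors

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For complex matrices, the classical factorization problems have exact answers. A matrix of nonnegative determinant is a product of five positive matrices, and in general not of four (C.S. Ballantine [2], and P.Y. Wu [21] in the singular case). A matrix of real determinant is a product of four selfadjoint matrices (H. Radjavi [14]). A matrix of determinant one is a single multiplicative commutator.

Less has been known on an infinite-dimensional separable Hilbert space. Wu [20] proved that the products of positive operators are the norm limits of invertible operators, using eighteen positive or six selfadjoint factors. N.C. Phillips [13] needed only seven positive factors for an invertible element of a properly infinite von Neumann algebra. Radjavi [15] wrote every invertible operator as a product of seven involutions.

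A. Brown and C. Pearcy, having determined the additive commutators [4], turned in [5] to the multiplicative ones. They observed that $\lambda+K$, with $K$ compact and $|\lambda|\neq1$, is never a multiplicative commutator. They proved that this is the only obstruction for normal operators, and left the general case open. Wu's survey [22] discusses these problems. To the best of our knowledge, neither the commutator problem nor the optimal numbers of factors have been settled.

G.J. Murphy and N.C. Phillips [12], following [10], studied approximate factorization instead. They showed that products of positive elements are dense in a factor exactly when it has type II$_1$, and that in a properly infinite von Neumann algebra their closure is that of the invertible group. L. Robert [16] later characterized the unital C\*-algebras in which these products are dense.

Here we solve the exact problems. All factors are assumed countably decomposable. We show that Ballantine's number is universal: *in every factor other than $\mathbb C$, the products of positive elements form a closed set, each of them is a product of five, and four do not suffice* (Theorem 5.6). In particular, every element of a type II$_1$ factor is a product of five positive elements.

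For an infinite factor $M$ with largest ideal $J$, for example $B(H)$ with the compact operators, we obtain complete characterizations. *A limit of invertible elements is always a product of four selfadjoint elements, and it is a product of four positive elements unless it lies in $\lambda+J$ with $\lambda\notin[0,\infty)$* (Theorem 5.2). *An invertible element is a multiplicative commutator unless it lies in $\lambda+J$ with $|\lambda|\ne1$* (Theorem 5.1). The last statement settles the problem of Brown and Pearcy. We also show that the commutators form the square of a single similarity class, that they are exactly the products of four involutions, and that five involutions always suffice.

Our starting point is A.R. Sourour's method of prescribing pivots in Gaussian elimination [18], which we carry out with operator entries. The shift argument in Lemma 3.2(1) is the one used in [8] and [5], and the halving argument in Lemma 5.4 is modelled on [7]. Lemma 3.2(2) uses commutators of Toeplitz operators, whose determinant anomaly is familiar from [9]. Noninvertible elements need a different idea: we write them as $D_1RD_2$, with $D_1,D_2$ positive and $R$ idempotent.

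Section 2 contains the algebra of pivots. Sections 3 and 4 treat the invertible and the noninvertible elements of an infinite factor. The characterizations, and the type II$_1$ case, are in Section 5.

## 2. Pivots

**2.1. Notation.** Let $A$ be a unital C\*-algebra. We write $P_k(A)$ and $S_k(A)$ for the products of $k$ positive and of $k$ selfadjoint elements, and usually omit $A$. Positive elements need not be invertible. We write $X\sim Y$ if $X$ and $Y$ are similar in $A$. For invertible $N$, put
$$\mathcal C(N)=\{XY^{-1}:X\sim N,\ Y\sim N\}.$$
*Commutator* always means multiplicative commutator, and an *involution* is an element with square $1$.

We use the following standard facts.

- The identity $v(ab)v^{-1}=(vav^*)\big((v^*)^{-1}bv^{-1}\big)$ shows that $P_2$, $S_2$, $P_4$ and $S_4$ are invariant under similarity.
- Every idempotent is similar to a projection, and so lies in $P_2$.
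- If a product of selfadjoint elements is invertible, so is each factor.
- A triangular $2\times2$ block matrix whose diagonal entries have disjoint spectra is similar to its diagonal part. This follows from Rosenblum's theorem [17].

**2.2. Lemma.** *Let $\lambda\neq0$ be a scalar in a nonzero unital C\*-algebra.*

1. *If $\lambda\in P_4$, then $\lambda>0$.*
2. *If $\lambda\in S_3$, then $\lambda^2$ is real.*
3. *If $\lambda$ is a commutator or a product of four involutions, then $|\lambda|=1$.*

*Proof.* (1) We have $X=\lambda Y^{-1}$, where $X,Y\in P_2$ are invertible and so have spectrum in $(0,\infty)$.

(2) If $\lambda=abc$, then $ab=\lambda c^{-1}$ is similar to its adjoint $ba=\bar\lambda c^{-1}$. Compare spectra.

(3) Let $r$ denote spectral radius. If $vXv^{-1}=\lambda X$ with $X$ invertible, then $r(X)=|\lambda|r(X)$. If $\lambda=XY$, with $X$ and $Y$ products of two involutions, then $X\sim X^{-1}$ and $Y\sim Y^{-1}$. Hence $|\lambda|r(Y)=r(X)=r(X^{-1})=|\lambda|^{-1}r(Y)$. ∎

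**2.3. Definition.** Let $T\in A$, and let $E$ be an idempotent such that $ETE$ is invertible in $EAE$. After a similarity, $E$ is a projection, and in the corresponding block decomposition
$$T=\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}1&0\\ca^{-1}&1\end{pmatrix}\begin{pmatrix}a&0\\0&d-ca^{-1}b\end{pmatrix}\begin{pmatrix}1&a^{-1}b\\0&1\end{pmatrix}.\tag{1}$$
We say that $T$ *has pivots* $T_1=a$ and $T_2=d-ca^{-1}b$. They are elements of the two corners, determined up to similarity.

If $T$ is invertible, then $T_2^{-1}=(1-E)T^{-1}(1-E)$. In any representation, for $\xi\in\operatorname{ran}(1-E)$, the vector $T_2\xi$ is the element of $\operatorname{ran}(1-E)$ that is congruent to $T\xi$ modulo $T(\operatorname{ran}E)$. Pivots may be taken summand by summand in a direct sum, and an additional invertible summand may be attached to either pivot.

**2.4. Lemma.** *Suppose $T$ has pivots $T_1,T_2$.*

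1. *If $T_1,T_2\in P_4$, then $T\in P_4$. The same holds for $S_4$.*
2. *If $T_i\in\mathcal C(N_i)$, where $N_1$ and $N_2$ have disjoint spectra, then $T\in\mathcal C(N_1\oplus N_2)$.*

*Proof.* Write (1) as $T=L_-(T_1\oplus T_2)L_+$.

(1) Write $T_i=X_iD_iD_i'$, with $X_i\in P_2$ and $D_i,D_i'$ positive. The factors of $T_1$ are invertible. Replacing $X_1,D_1$ by $tX_1,t^{-1}D_1$ for large $t$, we may assume that $X_1$ and $X_2$ have disjoint spectra. Let $X,D,D'$ be the corresponding direct sums. Since $D_1$ is invertible, $D(L_+^*)^{-1}=L'D$ for a lower triangular $L'$ with identity diagonal. Thus
$$T=(L_-XL')\,D\,(L_+^*D'L_+).$$
The first factor is triangular with diagonal $X_1,X_2$, so it is similar to $X$ and lies in $P_2$. The proof for $S_4$ is the same.

(2) If $T_i=X_iY_i^{-1}$, take $X=L_-(X_1\oplus X_2)$ and $Y=L_+^{-1}(Y_1\oplus Y_2)$. Both are similar to $N_1\oplus N_2$, and $T=XY^{-1}$. ∎

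**2.5. Lemma.** *Let $a,b,\gamma\in A$ be invertible, and suppose $a$ and $b$ have disjoint spectra. Then $a\oplus b\in M_2(A)$ has pivots $\gamma$ and $\gamma^{-1}ab$.*

*Proof.* We have $a\oplus b\sim\left(\begin{smallmatrix}a&0\\1&b\end{smallmatrix}\right)$. With $f=\gamma-a$, conjugation by $\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$ gives
$$\begin{pmatrix}\gamma&fb-\gamma f\\1&b-f\end{pmatrix}.$$
The second pivot is $b-\gamma^{-1}fb=\gamma^{-1}ab$. ∎

## 3. Invertible elements of infinite factors

**3.1. Notation.** In this section and the next, $M$ is an infinite factor acting on a Hilbert space $H$, and $J$ is its largest proper closed ideal. Thus $J=0$ in type III. Otherwise $J$ is the norm closure of the set of elements with finite support projection, and we fix a trace $\operatorname{Tr}$ taking the value $1$ on some projection.

A projection outside $J$ is equivalent to $1$. Using isometries, we identify its corner with $M$, and we do the same for $M_n(M)$ and $M\mathbin{\bar\otimes}B(\ell^2)$. Different choices of isometries give unitarily equivalent results. Let $U\in M\mathbin{\bar\otimes}B(\ell^2(\mathbb Z))$ be the bilateral shift, and put
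$$N=2U\oplus4U\oplus\tfrac12U\oplus\tfrac14U.$$

An element is *thin* if it lies in $\mathbb C1+J$. An invertible element $T$ is *padded* if $Te=eT=e$ for some idempotent $e\notin J$. Equivalently, $T\sim T_0\oplus1\in M_2(M)$ for some invertible $T_0\in M$.

**3.2. Lemma.** *If $T$ is padded, then* (1) *$T\in\mathcal C(U)$, and* (2) *$T\in P_4$.*

*Proof.* (1) Let $v$ be the diagonal operator on $\ell^2(\mathbb Z;H)$ with entries $T_0$ for $n\geq0$ and $1$ for $n<0$. Then $vUv^{-1}U^{-1}$ is diagonal, with entry $T_0$ at $n=0$ and $1$ elsewhere.

(2) Put $R=T_0^{-1}-1$ and $\mathcal G=\{g\in M:1+gR\text{ is invertible}\}$. We first find a path in $\mathcal G$ from $1$ to $0$.

Let $p$ be the spectral projection of $|R|$ for $[\delta,\infty)$, and choose $r\in pM$ with $rR=p$. For $g=t+(1-t)Rr$, we have $gR=Rp+tR(1-p)$. So, for small $\delta$, the segment from $1$ to $Rr$ lies in $\mathcal G$. The invertible element $1+Rp$ is triangular with respect to $p$, and the invertible group of $pMp$ is connected. Hence there is a path $a_t\in Mp$ from $Rp$ to $0$ with $1+a_t$ invertible. The path $a_tr$ joins $Rr$ to $0$ in $\mathcal G$.

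Call $g_0$ *reachable* if there is an entire function $g:\mathbb C\to M$, with values in $\mathcal G$, such that $g(0)=0$ and $g(\frac12)=g_0$. Suppose $g$ is such a function and $\|hR\|<1$. Put
$$k(z)=\sum_{n\geq1}\binom{2z}{n}(hR)^{n-1}h,\qquad\text{so that}\qquad1+k(z)R=(1+hR)^{2z}.$$
Since $1+(k+g+kRg)R=(1+kR)(1+gR)$, the function $k+g+kRg$ shows that $g_0+h(1+Rg_0)$ is reachable. Along our path, $1+Rg_0$ is invertible with uniformly bounded inverse. Finitely many small steps therefore show that $1$ is reachable. Fix a corresponding $g$, and put $G(z)=1+g(z)R$. Then $G(0)=1$ and $G(\frac12)=T_0^{-1}$.

We now work on the Hardy space of $H$-valued functions on the disc. All operators below have matrix entries in $M$. Let $S$ be multiplication by $z$, let $\Omega$ be multiplication by $G$, and let $\rho$ be evaluation at $\frac12$. The operator $Y=(1-\frac12S^*)(1-\frac12S)$ is positive and invertible, so
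$$Z=(\Omega^{-1}Y\Omega)Y^{-1}\in P_4.$$
Since $\Omega$ commutes with $S$,
$$Z=\Omega^{-1}(1-\tfrac12S^*)\,\Omega\,(1-\tfrac12S^*)^{-1}.$$
For a function $f$ in the Hardy space, we have
$$(S^*\Omega f)(z)=G(z)(S^*f)(z)+z^{-1}g(z)Rf(0),\qquad\big((1-\tfrac12S^*)^{-1}f\big)(0)=f(\tfrac12).$$
Therefore $Z=1-u_0R\rho$, where $(u_0\xi)(z)=(2z)^{-1}G(z)^{-1}g(z)\xi$.

Now $\rho u_0=T_0$. With $u=u_0T_0^{-1}$, we get
$$\rho u=1,\qquad Z=1+u(T_0-1)\rho.$$
The idempotents $u\rho$ and $1-u\rho$ both lie outside $J$. Hence $Z\sim T_0\oplus1$. ∎

It remains to produce padded pivots. We use Kadison's transitivity theorem and the excision theorem [1]. The latter says that, given a pure state $\varphi$, a finite set $F$ and $\delta>0$, there is a positive contraction $h$ with $\varphi(h)=1$ and $\|h(c-\varphi(c))h\|<\delta$ for $c\in F$. Inner products are linear in the first variable.

**3.3. Lemma.** *Let $\pi$ be an irreducible representation of $M$ vanishing on $J$. Let $T,b\in M$, let $\xi$ be a unit vector with $\pi(T)\xi\notin\mathbb C\xi$, let $\eta$ be any vector, and let $\varepsilon>0$. Then there are an isometry $x\in M$ and an element $\ell\in M$ such that $\pi(xx^*)\xi=\xi$ and*
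$$\ell x=\langle\xi,\eta\rangle1,\qquad\ell Tx=\langle\pi(T)\xi,\eta\rangle1,\qquad\|\ell bx-\langle\pi(b)\xi,\eta\rangle1\|<\varepsilon.$$

*Proof.* Choose $\eta_0,\eta_1$ with $\langle\pi(T)^k\xi,\eta_i\rangle=\delta_{ik}$ for $i,k=0,1$. Choose $a,a_0,a_1\in M$ carrying $\xi$ to $\eta,\eta_0,\eta_1$. Excise the vector state $\varphi$ of $\xi$ on the nine products of $a^*,a_0^*,a_1^*$ with $1,T,b$.

The spectral projection $p$ of $h$ for $[\frac12,1]$ has $\varphi(p)=1$, so $p\notin J$. An isometry $x$ with range $p$ satisfies $\|x^*cx-\varphi(c)\|\leq4\delta$ for these products $c$.

Thus $x^*a^*$ satisfies the three requirements on $\ell$ up to $O(\delta)$. The matrix $(x^*a_i^*T^kx)_{i,k=0,1}$ is within $O(\delta)$ of the identity. Hence there are $z_0,z_1\in M$ of norm $O(\delta)$ for which
$$\ell=x^*a^*+z_0x^*a_0^*+z_1x^*a_1^*$$
satisfies the first two requirements exactly. Take $\delta$ small. ∎

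**3.4. Proposition.** *An invertible element $T$ that is not thin has pivots $T_1,T_2$, each of which has two padded pivots.*

*Proof.* Let $\pi$ be an irreducible representation of the simple algebra $M/J$. Choose a unit vector $\xi$ with $\pi(T)\xi\notin\mathbb C\xi$. Neither $\xi$ nor $\pi(T)^2\xi$ is a multiple of $\pi(T)\xi$. So there is $\eta$ with
$$\langle\xi,\eta\rangle=1,\qquad\langle\pi(T)\xi,\eta\rangle=0,\qquad\beta=\langle\pi(T)^2\xi,\eta\rangle\neq0.$$
Lemma 3.3 gives $x,\ell$ such that $\ell x=1$, $\ell Tx=0$, and $B=\ell T^2x$ satisfies $\|B-\beta\|<|\beta|$.

For an invertible $\Gamma\in M$, put $j=x-Tx\Gamma$. Then $\ell j=1$, so $E=j\ell$ is an idempotent with kernel $\ker\ell$. The first pivot is
$$T_1=\ell Tj=-B\Gamma.$$
The inverse of the second pivot is the restriction of $(1-E)T^{-1}$ to
$$\ker\ell=TxH\oplus H_0,\qquad H_0=\ker\ell\cap\ker(\ell T^{-1}).$$
It sends $Tx\zeta$ to $Tx\Gamma\zeta$, and it agrees with $T^{-1}$ on $H_0$. So $T_2^{-1}$ is triangular, with diagonal entries $\Gamma$ and an invertible operator $C$ on $H_0$ *that does not depend on $\Gamma$*.

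Write $B=(B_{ik})\in M_2(M)$. Both $B_{11}$ and $B'=B_{22}-B_{21}B_{11}^{-1}B_{12}$ are invertible. Let $\Delta=1\oplus2\in M_2(M)\cong M$. For $t,t'>0$, take
$$\Gamma=\begin{pmatrix}t\Delta&-B_{11}^{-1}B_{12}\Gamma_2\\0&\Gamma_2\end{pmatrix},\qquad\Gamma_2=-t'(B')^{-1}\Delta.$$
Then
$$-B\Gamma=\begin{pmatrix}-tB_{11}\Delta&0\\ *&t'\Delta\end{pmatrix}.$$
Choose $t$ small, and then $t'$ much smaller. The relevant spectra are then disjoint, and
$$T_1\sim(-tB_{11}\Delta)\oplus t'\Delta,\qquad T_2^{-1}\sim t\Delta\oplus\Gamma_2\oplus C.$$

Thus each $T_i$ is similar to an element $T'\oplus(\mu\oplus\nu)\oplus(\mu\oplus\nu)$, with distinct nonzero scalars $\mu,\nu$ on infinite projections. Apply Lemma 2.5 to the first copy of $\mu\oplus\nu$ with $\gamma=1$, and to the second with $\gamma=\mu\nu$. This gives the padded pivots $T'\oplus1\oplus\mu\nu$ and $\mu\nu\oplus1$. ∎

**3.5. Proposition.** *An invertible element $T\in1+J$ has two padded pivots.*

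*Proof.* In type III we have $T=1$, so assume that $M$ is semifinite.

We claim that, for $K\in J$ and a finite projection $q$, there are a projection $e$ with $\frac16\leq\operatorname{Tr}e\leq1$ and elements $x,y\in(1-q)Me$ such that
$$y^*x=e,\qquad y^*Kx=0,\qquad\|x\|\,\|y\|<4.\tag{2}$$

Take a projection $f\leq1-q$ of trace $1$. Split it according to the sign of $\operatorname{Re}(fKf)$, and split the kernel part according to the sign of the compression of $\operatorname{Im}K$ to it. One of the five pieces has trace at least $\frac15$. Passing to a spectral subprojection if necessary, we obtain $e$ of trace at least $\frac16$ such that $\alpha=eKe$ is either zero or invertible in $eMe$.

If $\alpha=0$, take $x=y=e$. Otherwise choose a partial isometry $b$ with $b^*b=e$, whose range is orthogonal to the ranges of $q$, $e$, $Ke$ and $K^*e$, and for which $\beta=b^*Kb$ satisfies $\|\beta\|\leq(2\|\alpha^{-1}\|)^{-1}$. This is possible because $K$ has small norm off a finite projection. Put
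$$s=-\beta(\alpha-\beta)^{-1},\qquad x=e+b,\qquad y^*=s+(e-s)b^*.$$
Then $\|s\|\leq1$, $y^*x=e$, and $y^*Kx=s\alpha+(e-s)\beta=0$. This proves the claim.

Let $K_n=T-1$ for odd $n$, and $K_n=T^{-1}-1$ for even $n$. Choose a finite projection $v_0$ with $\|(T-1)(1-v_0)\|<\frac1{25}$. Inductively, put $w=v_0+\dots+v_{n-1}$. Apply the claim to $K_n$ and to the join of the range projections of $w$, $K_nw$ and $K_n^*w$, obtaining $x_n,y_n$. Let $v_n$ be the join of the range projections of $x_n$, $y_n$, $K_nx_n$ and $K_n^*y_n$. It is finite and orthogonal to $w$.

The element $\epsilon_n=x_ny_n^*$ is an idempotent in $v_nMv_n$. Define the strongly convergent sum
$$E=\sum_{n\text{ odd}}\epsilon_n+\sum_{n\geq2\text{ even}}(v_n-\epsilon_n).$$
This is an idempotent with $\|E\|\leq5$ and $v_0E=0$. Hence $\|E(T-1)E\|<1$, and $T_1=ETE$ is invertible in its corner.

For odd $n$, we have $Ev_n=v_nE=\epsilon_n$. By (2),
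$$E(T-1)\epsilon_n=\epsilon_n(T-1)\epsilon_n=0,\qquad\epsilon_n(T-1)E=0.$$
The idempotent $\sum_{n\text{ odd}}\epsilon_n$ has a range of infinite trace, so $T_1$ is padded. The same argument, with $1-E$, $T^{-1}$ and the even indices, shows that $T_2^{-1}$ is padded. So $T_2$ is padded. ∎

**3.6. Theorem.** *Let $T\in M$ be invertible, and suppose that $T$ is not thin or that $T\in1+J$. Then $T\in P_4\cap\mathcal C(N)$.*

*Proof.* A padded element is a direct sum of two padded elements. So in either case $T$ has two pivots, each of which has two padded pivots. These four elements lie in $P_4$, and in $\mathcal C(U)=\mathcal C(rU)$ for every $r>0$, by Lemma 3.2. Assign them the values $r=2,4,\frac12,\frac14$, and apply Lemma 2.4 three times. ∎

## 4. Noninvertible elements of infinite factors

**4.1. Lemma.** *Let $h\in M$ be positive and not invertible modulo $J$, and let $\delta_m>0$ for $m\geq0$. Then there are mutually orthogonal infinite projections $f_m$ with $\|hf_m\|\leq\delta_m$.*

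*Proof.* We may assume that $(\delta_m)$ is decreasing. The spectral projection $p_m$ of $h$ for $[0,\delta_m]$ is infinite.

In type III, split the kernel of $h$ if it is nonzero, and otherwise use disjoint spectral intervals tending to $0$. In the semifinite case, choose inductively orthogonal projections $g_n\leq p_n$ of trace $1$. Then put $f_m=\sum_{n\in I_m}g_n$, for disjoint infinite sets $I_m$ of integers at least $m$. ∎

**4.2. Proposition.** *Suppose $T^*T+TT^*$ is not invertible modulo $J$. Then $T=D_1RD_2$, with $D_1,D_2$ positive and $R$ idempotent. In particular, $T\in P_4$.*

*Proof.* Assume $0<\|T\|\leq1$. Let $s$ be the support projection of $|T|$, put $Q=|T|^{1/6}$, and let $T=VQ^6$ be the polar decomposition. For $m\geq0$, let $e_m$ be the spectral projection of $Q$ for $(2^{-m-1},2^{-m}]$. Call $L\in sMs$ *lower triangular* if $e_mLe_n=0$ whenever $n>m$. Let $\varepsilon>0$ be a small absolute constant, to be fixed below, and put $\delta=\varepsilon/200$.

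For $W\in\{V,s\}$, operator monotonicity gives $WQ^2W^*\leq(T^*T+TT^*)^{1/6}$. By Lemma 4.1, there are $j,k\in Ms$ with $j^*j=k^*k=s$ and $j^*k=0$ such that
$$\|QW^*je_m\|\leq\delta\,16^{-m},\qquad\|QW^*ke_m\|\leq\delta\,16^{-m}$$
for both choices of $W$ and all $m$. If $L$ is lower triangular, then
$$QW^*jL=\Theta Q^3,\qquad\Theta=\sum_mQW^*je_m\,L\,Q^{-3}(e_0+\dots+e_m),\tag{3}$$
and $\|\Theta\|\leq\sum_m\delta\,16^{-m}8^{m+1}\|L\|=16\delta\|L\|$. The same holds with $k$ in place of $j$.

Let $L_1,L_2$ be lower triangular contractions, and put
$$\iota=j+kL_1,\qquad\kappa=j(s+L_2)+k.$$
By (3), $QV^*\iota=\Theta_1Q^3$ and $Q\kappa=\Theta_2Q^3$. Here $\Theta_i\in sMs$ has norm at most $48\delta<\varepsilon/4$ and is a $16\delta$-Lipschitz function of $L_i$. Define
$$\alpha'=V(\Theta_1^*Q+\varepsilon s),\qquad\beta'=\Theta_2^*Q+\varepsilon s,\qquad\alpha=\iota+\alpha'Q,\qquad\beta=\kappa+\beta'Q.$$
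A direct calculation gives
$$\begin{aligned}(VQ^3)^*\alpha&=Q^2(\Theta_1Q+Q\Theta_1^*+\varepsilon)Q^2\geq\tfrac\varepsilon2Q^6,\\ Q^3\beta&=Q^2(\Theta_2Q+Q\Theta_2^*+\varepsilon)Q^2\geq\tfrac\varepsilon2Q^6.\end{aligned}\tag{4}$$

We now choose $L_1,L_2$ so that $\beta^*\alpha=s$. We have
$$\beta^*\alpha=s+L_1+L_2^*+Z_1Q+QZ_2,\qquad Z_1=\kappa^*\alpha',\quad Z_2=(\beta')^*\alpha.$$
For $Z\in sMs$, the $n$th term of $ZQ=\sum_nZQe_n$ has norm at most $2^{-n}\|Z\|$. So the block lower and block upper triangular parts of $ZQ$ exist, and each has norm at most $2\|Z\|$. Taking adjoints, the same holds for $QZ$. Hence
$$Z_1Q+QZ_2=\Phi_1+\Phi_2^*,$$
where the $\Phi_i$ are lower triangular, depend real-linearly on $(Z_1,Z_2)$, and have norm at most $2\|Z_1\|+2\|Z_2\|$.

The elements $\alpha'$ and $\beta'$ have norm at most $2\varepsilon$ and are $\varepsilon$-Lipschitz in $(L_1,L_2)$. So the norms of $Z_1,Z_2$, and their Lipschitz constants, are bounded by an absolute multiple of $\varepsilon$. For small $\varepsilon$, the map $(L_1,L_2)\mapsto(-\Phi_1,-\Phi_2)$ is therefore a strict contraction of the complete space of pairs of lower triangular contractions into itself. At its fixed point, $\beta^*\alpha=s$.

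Put $X=VQ^3$ and $P=X^*\alpha$. By (4), $P$ is positive, has support $s$, and dominates $\frac\varepsilon2X^*X$. Douglas's lemma [6] gives $Y\in Ms$ with $X=YP^{1/2}$. From $P^{1/2}Y^*\alpha=P$ we obtain $Y^*\alpha=P^{1/2}$. So the positive element $D_1=YY^*$ satisfies $D_1\alpha=VQ^3$. In the same way, there is a positive $D_2$ with $D_2\beta=Q^3$. Therefore
$$T=D_1(\alpha\beta^*)D_2,$$
and $\alpha\beta^*$ is idempotent because $\beta^*\alpha=s$. ∎

**4.3. Proposition.** *If $T$ is neither left nor right invertible modulo $J$, then $T\in P_4$.*

*Proof.* Write $1=\sum_me_m$ with each $e_m$ an infinite projection, and put $d=\sum_m2^{-m}e_m$. Lemma 4.1 gives isometries $j,j'$ with $\|Tje_m\|\leq4^{-m}$ and $\|T^*j'e_m\|\leq4^{-m}$. Thus $Tj$ and $T^*j'$ lie in $Md$. Since $d$ is not invertible modulo $J$, there are an irreducible representation $\pi$ of $M/J$ and a unit vector $\xi_0$ with $\pi(d)\xi_0=0$. The unit vectors $\xi=\pi(j)\xi_0$ and $\xi'=\pi(j')\xi_0$ satisfy
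$$\pi(T)\xi=0,\qquad\pi(T^*)\xi'=0.\tag{5}$$

Suppose first that (5) holds for vectors with $\langle\xi,\xi'\rangle\neq0$. After rescaling, the inner product is positive, so some positive invertible operator on their span carries $\xi$ to $\xi'$. By Kadison transitivity, there is a selfadjoint $h\in M$ with $\pi(e^{2h})\xi=\xi'$. The vector $\pi(e^h)\xi$ is then annihilated by both $e^hTe^{-h}$ and its adjoint. Proposition 4.2 applies to this element, and so $T\in P_4$.

Now suppose that $\xi\perp\xi'$. If $\pi(T)\xi'=0$, Proposition 4.2 applies directly. Otherwise $\pi(T)\xi'$ and $\xi$ are nonzero vectors orthogonal to $\xi'$. So there is $\eta$ with
$$\langle\xi',\eta\rangle=\langle\pi(T)\xi',\eta\rangle=1,\qquad\langle\xi,\eta\rangle\neq0.$$
Choose $b\in M$ with $\pi(b)\xi'=\xi$. Apply Lemma 3.3 to $\xi'$, $\eta$ and $b$, with $\varepsilon=|\langle\xi,\eta\rangle|$. Then $E=x\ell$ is an idempotent, and the first pivot is $\ell Tx=1$. For the unit vector $\zeta=\pi(x^*)\xi'$,
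$$\langle\pi(E)\xi,\xi'\rangle=\langle\pi(\ell bx)\zeta,\zeta\rangle\neq0.$$

Apply a similarity making $E$ a projection, and transform $\xi$ by it and $\xi'$ by the inverse of its adjoint. By (1) and (5), the vectors $\pi(1-E)\xi$ and $\pi(1-E)\xi'$ are annihilated by $T_2$ and $T_2^*$ respectively. Their inner product is $-\langle\pi(E)\xi,\xi'\rangle\neq0$. In particular $1-E\notin J$, and the first case applies to $T_2$ in its corner. Lemma 2.4 gives $T\in P_4$. ∎

An element is *Fredholm* if it is invertible modulo $J$. In the semifinite case, its index is the trace of its kernel projection minus the trace of its cokernel projection. The index is locally constant [3]. In type III, Fredholm means invertible, and we take the index to be zero.

**4.4. Lemma.** *A noninvertible Fredholm element $T$ of index zero has pivots $T_1,T_2$, where $T_1$ is invertible and $T_2$ is a positive element of a finite corner.*

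*Proof.* Write $T=V|T|$ with $V$ unitary. Choose $c>0$ such that the spectral projection $q$ of $|T|$ for $[0,c]$ is finite, and let $p$ be the spectral projection for $[0,c/10]$. Choose a partial isometry $u$ with final projection $p$ and with initial projection orthogonal to both $q$ and $VpV^*$. Put
$$\omega=|T|\,u\,|T|^{-1}(1-q),\qquad\ell=p+u,\qquad\ell'=(p+\omega)V^*.$$
Then $\|\omega\|\leq\frac1{10}$ and $\ell'T=|T|\ell$.

The column with entries $\ell$ and $pV^*$, from $H$ to $pH\oplus pH$, has the right inverse $(u^*,\ Vp-u^*Vp)$, of norm at most $3$. So the column with entries $\ell$ and $\ell'$ is also right invertible. Hence there is $y\in Mp$ with $\ell y=\ell'y=p$. Let $E=1-y\ell$, an idempotent with range $\ker\ell$ and kernel $\operatorname{ran}y$.

We have
$$\ker\ell=\{\xi-u\xi:\xi\in(1-p)H\},\qquad\ker\ell'=\{V(\zeta-\omega\zeta):\zeta\in(1-p)H\}.$$
Taking $\zeta=|T|\xi$ shows that $T$ maps $\ker\ell$ bijectively onto $\ker\ell'$. Both subspaces are complements of $\operatorname{ran}y$, so $T_1=ETE$ is invertible. Since $T(\operatorname{ran}E)=\ker\ell'$, we have
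$$T_2y=y\ell'Ty=y|T|p.$$
Thus $T_2$ is similar to $|T|p\in pMp$. ∎

## 5. Characterizations

**5.1. Theorem.** *Let $T$ be an invertible element of an infinite factor $M$. The following are equivalent.*

1. *$T$ is a commutator.*
2. *$T$ is a product of two elements similar to $N$.*
3. *$T$ is a product of four involutions.*
4. *$T\notin\lambda+J$ for every scalar $\lambda$ with $|\lambda|\neq1$.*

*Every invertible element of $M$ is a product of five involutions.*

*Proof.* The shift $U$ is unitarily equivalent to $U^{-1}$, and to $\lambda U$ whenever $|\lambda|=1$. Hence $N\sim N^{-1}\sim\lambda N$. So $\mathcal C(N)$ is the set described in (2), and it is invariant under multiplication by scalars of modulus one. Theorem 3.6 now shows that (4) implies (2).

Every element of $\mathcal C(N)$ is a commutator, so (2) implies (1). With $A=2U\oplus4U$, we have
$$N\sim A\oplus A^{-1}=\begin{pmatrix}0&A\\A^{-1}&0\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
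so (2) implies (3). Each of (1) and (3) implies (4), by Lemma 2.2 applied in $M/J$.

Finally, if $T$ is thin and $v$ is an involution that is not thin, then $Tv$ is not thin. So $T=(Tv)v$ is a product of five involutions. ∎

**5.2. Theorem.** *Let $T$ be an element of an infinite factor $M$. The following are equivalent.*

1. *$T$ is a finite product of normal elements.*
2. *$T$ is a norm limit of invertible elements.*
3. *$T$ is Fredholm of index zero, or is neither left nor right invertible modulo $J$.*
4. *$T$ is a product of four selfadjoint elements.*
5. *$T$ is a product of five positive elements.*

*Such an element is a product of four positive elements if and only if it does not lie in $\lambda+J$ for any $\lambda\in\mathbb C\setminus[0,\infty)$. The numbers in (4) and (5) cannot be lowered.*

*Proof.* Each of (4) and (5) implies (1). Normal elements of $M$ are limits of invertible elements, so (1) implies (2). In $M/J$, a one-sided invertible limit of invertible elements is invertible. Together with continuity of the index, this shows that (2) implies (3).

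Assume (3). If $T$ is neither left nor right invertible modulo $J$, then $T\in P_4$ by Proposition 4.3. This case includes $T\in J$.

Otherwise $T$ is Fredholm of index zero. Put $T_1=T$ if $T$ is invertible, and let $T_1$ be the first pivot from Lemma 4.4 if it is not. Since the second corner is finite, $T_1$ is congruent to a given scalar modulo $J$ exactly when $T$ is. If $T$ is not thin, or if $T\in\lambda+J$ with $\lambda>0$, Theorem 3.6 gives $T_1\in P_4$. Then $T\in P_4$ by Lemma 2.4.

There remains the case $T\in\lambda+J$ with $\lambda\notin[0,\infty)$. Here $T\notin P_4$, by Lemma 2.2. Choose a positive invertible $D$ that is not thin. Then $TD$ is Fredholm of index zero and not thin, so $T=(TD)D^{-1}\in P_5$.

The shift is the product of the selfadjoint unitaries induced by $n\mapsto1-n$ and $n\mapsto-n$. Hence $N\in S_2$. By Theorem 5.1, $|\lambda|^{-1}T_1\in S_4$, and Lemma 2.4 gives $T\in S_4$.

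By Lemma 2.2, the scalar $e^{i\pi/4}$ lies in neither $S_3$ nor $P_4$. ∎

For $M=B(H)$, the equivalence of (1), (2) and (3) is Wu's theorem [20]. The proof above does not use it.

**5.3. Example.** Let $A=M/J$, for instance the Calkin algebra. This is a purely infinite simple C\*-algebra, of the kind for which positive factorization was studied by M. Leen [11]. Positive elements of $A$ lift to positive elements of $M$, and elements of the identity component of the invertible group lift to invertible elements. Therefore every product of positive elements in $A$ is a product of five, and of four if it is not a scalar. Every nonscalar element of the identity component is a single commutator.

We turn to type II$_1$ factors. Let $a,b,c_1,\dots,c_k$ be invertible elements of a unital C\*-algebra, where $a$ and $b$ have disjoint spectra. Apply Lemma 2.5 repeatedly, taking $\gamma$ to be a positive scalar. At each step but the last, take $\gamma$ so large that the new second pivot has spectrum disjoint from that of the next $c_i$. Together with Lemma 2.4, this gives the following implication for every $t>0$ and every additional summand $T'$:
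$$(t\,abc_1\cdots c_k)\oplus T'\in P_4\quad\Longrightarrow\quad a\oplus b\oplus c_1\oplus\dots\oplus c_k\oplus T'\in P_4.\tag{6}$$

**5.4. Lemma.** *If $w_1,w_2$ are unitaries in a type II$_1$ factor $M$, then $w_1\oplus2w_2\in P_4(M_2(M))$.*

*Proof.* Put $c=w_1w_2$. Write $1=\sum_{n\geq1}q_n$, where $q_n$ is a projection of trace $2^{-n}$ commuting with $c$.

Let $u$ be a unitary in $q_nMq_n$. Halve $q_n$ by a projection commuting with $u$, and identify both halves with $q_{n+1}$. Then $u=x\oplus y$ for unitaries $x,y\in q_{n+1}Mq_{n+1}$. Call $z=(yx)^{-1}$ a *partner* of $u$.

We choose unitaries $u_n,v_n\in q_nMq_n$ with $u_nv_n=cq_n$, starting from $v_1=q_1$. For odd $n$, let $u_{n+1}$ be a partner of $u_n$. For even $n$, let $v_{n+1}$ be a partner of $v_n$. At each step, the product equation determines the other unitary. Set
$$\gamma=\sum_{n\text{ odd}}u_n+2\sum_{n\text{ even}}u_n,\qquad\text{so that}\qquad2\gamma^{-1}c=2q_1+\sum_{n\text{ even}}(v_n+2v_{n+1}).$$

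Each of $\gamma$ and $\sum_{n\text{ even}}(v_n+2v_{n+1})$ has the form $2z\oplus y\oplus x$ over a corner, with $x,y,z$ unitary and $zyx=1$. By (6), both $\gamma$ and $2\gamma^{-1}c$ lie in $P_4$. By Lemma 2.5, they are pivots of $w_1\oplus2w_2$. Apply Lemma 2.4. ∎

**5.5. Theorem.** *Every element of a type II$_1$ factor is a product of five positive elements.*

*Proof.* Write $T=V|T|$ with $V$ unitary.

If $V$ is a scalar, choose a projection $p$ of trace $\frac12$ commuting with $|T|$, and put $D=p+2(1-p)$. Then $VD\in P_4$ by Lemma 5.4, and $T=(VD)(D^{-1}|T|)\in P_5$.

Otherwise $V$ has nonzero spectral projections for two disjoint closed arcs. For large $n$, a maximal abelian subalgebra containing $V$ has a partition of unity into $2n$ projections of equal trace, with two of them under each of these spectral projections. Thus $V=V_1\oplus V_2$, where each $V_i$ has the form $a\oplus b\oplus c_1\oplus\dots\oplus c_{n-2}$, with unitary entries and with $a,b$ having disjoint spectra. Apply (6) to $V_1$ with $t=1$ and to $V_2$ with $t=2$. Lemma 5.4 then gives $V\in P_4$, and so $T\in P_5$. ∎

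**5.6. Theorem.** *Let $M\neq\mathbb C$ be a factor. The set of finite products of positive elements of $M$ is norm closed and equals $P_5(M)$. It is strictly larger than $P_4(M)$.*

*Proof.* For matrix algebras, the set consists of the matrices of nonnegative determinant, and five factors suffice by [2] and [21]. The other cases are Theorems 5.2 and 5.5. In every case the set contains a scalar outside $[0,\infty)$, which is not in $P_4(M)$ by Lemma 2.2. ∎

We have not determined $P_4(M)$ for type II$_1$ factors. Also, the proofs in Sections 3 and 4 use strongly convergent sums, so they do not apply to general C\*-algebras. Example 5.3 suggests the following question.

**5.7. Question.** Let $A$ be a unital purely infinite simple C\*-algebra. Is every element of $A$ that is neither left nor right invertible a product of four positive elements?

## References

[1] C.A. Akemann, J. Anderson and G.K. Pedersen, Excising states of C\*-algebras, *Canad. J. Math.* **38** (1986), 1239–1260.

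[2] C.S. Ballantine, Products of positive definite matrices, IV, *Linear Algebra Appl.* **3** (1970), 79–114.

[3] M. Breuer, Fredholm theories in von Neumann algebras, I and II, *Math. Ann.* **178** (1968), 243–254; **180** (1969), 313–325.

[4] A. Brown and C. Pearcy, Structure of commutators of operators, *Ann. of Math.* **82** (1965), 112–127.

[5] A. Brown and C. Pearcy, Multiplicative commutators of operators, *Canad. J. Math.* **18** (1966), 737–749.

[6] R.G. Douglas, On majorization, factorization, and range inclusion of operators on Hilbert space, *Proc. Amer. Math. Soc.* **17** (1966), 413–415.

[7] T. Fack and P. de la Harpe, Sommes de commutateurs dans les algèbres de von Neumann finies continues, *Ann. Inst. Fourier* **30** (1980), 49–73.

[8] P.R. Halmos and S. Kakutani, Products of symmetries, *Bull. Amer. Math. Soc.* **64** (1958), 77–78.

[9] J.W. Helton and R.E. Howe, Integral operators: commutators, traces, index and homology, in *Lecture Notes in Math.* **345**, Springer, 1973, 141–209.

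[10] M. Khalkali, C. Laurie, B. Mathes and H. Radjavi, Approximation by products of positive operators, *J. Operator Theory* **29** (1993), 237–247.

[11] M. Leen, Factorization in the invertible group of a C\*-algebra, *Canad. J. Math.* **49** (1997), 1188–1205.

[12] G.J. Murphy and N.C. Phillips, C\*-algebras with the approximate positive factorization property, arXiv:funct-an/9506007.

[13] N.C. Phillips, Every invertible Hilbert space operator is a product of seven positive operators, *Canad. Math. Bull.* **38** (1995), 230–236.

[14] H. Radjavi, Products of Hermitian matrices and symmetries, *Proc. Amer. Math. Soc.* **21** (1969), 369–372; **26** (1970), 701.

[15] H. Radjavi, The group generated by involutions, *Proc. Roy. Irish Acad. Sect. A* **81** (1981), 9–12.

[16] L. Robert, C\*-algebras where every element is a limit of products of positive elements, arXiv:2103.15238.

[17] M. Rosenblum, On the operator equation $BX-XA=Q$, *Duke Math. J.* **23** (1956), 263–269.

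[18] A.R. Sourour, A factorization theorem for matrices, *Linear and Multilinear Algebra* **19** (1986), 141–147.

[19] M. Takesaki, *Theory of Operator Algebras I*, Springer, New York, 1979. (General reference for comparison of projections and Kadison transitivity.)

[20] P.Y. Wu, Products of normal operators, *Canad. J. Math.* **40** (1988), 1322–1330.

[21] P.Y. Wu, Products of positive semidefinite matrices, *Linear Algebra Appl.* **111** (1988), 53–61.

[22] P.Y. Wu, The operator factorization problems, *Linear Algebra Appl.* **117** (1989), 35–63.
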